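\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\DM}{{\mathbf{DM}}^{\rm eff}}
\newcommand{\lse}{{\rm lse}}
\newcommand{\bir}{{\rm bir}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\tr}{{\rm tr}}
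\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Motivic cohomology and the derived functors of $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral motivic cohomology of a local algebra over a
perfect field, in degrees up to the weight, is computed by a simplicial
resolution by local rings of affine spaces. In weight two, this identifies the
motivic complex with the non-abelian derived functor of $K_2$, up to a
constant term. More generally, we compute the derived functor of every
effective Voevodsky motive. The main ingredient is a moving lemma for a
partially defined contraction of $\G_m$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a perfect field. This paper answers two questions about the motivic
complexes $\Z(q)$ of a local $k$-algebra. Can they be computed from a
resolution by polynomial rings, as the cotangent complex is? And are they the
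derived functors of their top cohomology, which is Milnor $K$-theory? By
homotopy invariance, the polynomial rings have to be localized for these
questions to have content. We show that Zariski localization is enough. The
first question then has a positive answer in all weights. The second has a
positive answer in weight two, up to a constant term, and a negative answer in
every higher weight.

The description of $K$-groups as non-abelian derived functors goes back to the
early days of the subject, see Keune \cite{Keune}. Bhatt and Lurie observed
that connective $K$-theory is left Kan extended from smooth algebras (see
\cite[Appendix~A]{EHKSY}). Elmanto and Morrow \cite{EM} proved the same for
their motivic cohomology of local rings containing a field, in degrees up to
the weight. This reduces singular rings to smooth ones, but says nothing about
a ring which is already smooth, such as a function field. Polynomial rings are
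known to suffice for the syntomic complexes of $p$-complete rings \cite{AMMN}.

In weight two, Lichtenbaum \cite{Li} constructed a complex of length two from
the relative $K_2$ of a semi-local ring of the affine line. Such a complex
cannot see the groups $H^i(F,\Z(2))$ for $i\le 0$, whose vanishing for all
fields $F$ is the weight two case of the Beilinson-Soul\'e conjecture. The
closest antecedent of our theorem is Levine's description \cite{Le2} of the
zeroth slice of a theory at $F$ in terms of semi-local simplices over $F$. The
rings that occur in our resolutions are instead rational over $k$, which can be
taken to be the prime field.

To state the result, we need some notation. For a ring homomorphism $P\to B$,
let $P^B$ be the localization of $P$ at the elements which become units in $B$.
If $E$ is a functor from $k$-algebras to complexes, we put
\[
LE(B)=|E(P_\bullet^B)|, \qquad L_iE(B)=H^{-i}(LE(B)),
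\]
where $P_\bullet\to B$ is a simplicial resolution by polynomial $k$-algebras
and $|-|$ is the total complex. Let $E^{\lse}$ denote the homotopy left Kan
extension of $E$ from smooth $k$-algebras. For the functors below,
$E^{\lse}(B)=E(B)$ if $B$ is a field or is essentially smooth. If $B$ is any
local $k$-algebra, $\Z(q)^{\lse}(B)$ is the truncation in degrees $\le q$ of
the motivic complex of \cite{EM}. Finally, let $\DM$ be Voevodsky's category of
effective motivic complexes over $k$. We write $\G_m=\Z(1)[1]$ and
$E_{-1}=\underline{\Hom}(\G_m,E)$.

\begin{thm}\label{thm:Main}
Let $B$ be a semi-local $k$-algebra.
\begin{enumerate}
\item For every $q\ge1$, the natural map $L\Z(q)(B)\to\Z(q)^{\lse}(B)$ is a
quasi-isomorphism.
\item For every $E\in\DM$, there is a natural homotopy cocartesian square
\[
\begin{CD}
(E_{-1}\otimes\G_m)(k) @>>> E(k)\\
@VVV @VVV\\
(E_{-1}\otimes\G_m)^{\lse}(B) @>>> LE(B).
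\end{CD}
\]
\item If $B$ is local, there is a natural distinguished triangle
\[
\left(\tau^{\le1}\Z(2)(k)\right)[2]\to\Z(2)^{\lse}(B)[2]\to LK_2(B)
\xrightarrow{+1}.
\]
\end{enumerate}
\end{thm}

Over a prime field, the constant term in (3) is a finite cyclic group. Thus all
of the weight two motivic cohomology of a field, including the part which is
conjectured to vanish, is expressed through $K_2$ alone, up to this group.

\begin{cor}\label{cor:K2}
Let $F$ be a field and let $k$ be its prime field. Then $L_0K_2(F)=K_2(F)$ and
\[
L_1K_2(F)\cong K_3^{\ind}(F)/K_3^{\ind}(k),\qquad
L_iK_2(F)\cong H^{2-i}(F,\Z(2))\quad\text{for } i\ge2.
\]
In particular, the Beilinson-Soul\'e conjecture holds for $F$ in weight two if
and only if $L_iK_2(F)=0$ for $i\ge2$.
\end{cor}

The theorem also decides which classes lift from a residue field to a local
ring of an affine space. Saltman \cite{Sa} characterized retract rationality by
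a lifting property of this kind, and the case of tori was treated by
Colliot-Th\'el\`ene and Sansuc \cite{CTS}. For the Suslin homology $H_0^S$, we
obtain the following.

\begin{cor}\label{cor:lift}
Let $U$ be a dense open subset of a smooth projective $k$-variety $X$. Let $R$
be a local ring of an affine space over $k$, with residue field $K$. A class in
$H_0^S(U_K)$ is the specialization of a finite correspondence from $\Spec R$ to
$U$ if and only if its image in $\CH_0(X_K)$ comes from $\CH_0(X)$.
\end{cor}

We should be plain about the scope of these results. The two questions above
are not, as far as we know, recorded as conjectures, and we do not settle the
better known problems nearby. Corollary~\ref{cor:K2} reformulates the
Beilinson-Soul\'e conjecture in weight two, but does not prove it.
Corollary~\ref{cor:lift} settles only a linearized form of the question whether
universally $R$-trivial varieties are retract rational
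(\emph{cf.} \cite[Question~9.2]{St}).

The paper is organized as follows. Section~\ref{section:DF} develops the formal
properties of the derived functors, over a variable base ring.
Section~\ref{section:MC} reviews what we need about motivic complexes.
Section~\ref{section:ML} contains the moving lemma. It implies that the derived
functor of a Tate twist takes products of rings to direct sums. The contraction
used there is the one from Suslin's theory of rationally contractible
presheaves \cite{Su}. In Section~\ref{section:Tr}, we use this product formula
to transfer along a single sheet of a finite \'etale cover, and deduce the
theorem for smooth rings. The last section treats arbitrary semi-local rings
and completes the proofs.

\section{Derived functors and polynomial resolutions}\label{section:DF}
All rings are commutative $k$-algebras, and semi-local rings are non-zero. A
ring is \emph{essentially smooth} if it is a localization of a smooth
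$k$-algebra, and \emph{ind-smooth} if it is a filtered colimit of smooth
$k$-algebras. A presheaf of complexes $E$ on smooth $k$-schemes is evaluated on
an ind-smooth ring $R$ by the filtered colimit
\[
E(R)=\varinjlim_{S\to R}E(\Spec S),
\]
where $S$ is smooth. For a simplicial complex of abelian groups $C_\bullet$,
that is, a simplicial object in complexes, $|C_\bullet|$ is the total complex
formed with direct sums. It computes the homotopy colimit of $C_\bullet$.

If $B$ is semi-local and $P\to B$ is a homomorphism, then $P^B$ is semi-local,
and each of its maximal ideals is the inverse image of a maximal ideal of $B$.

\subsection{Definition and invariance}
Let $A\to B$ be a homomorphism with $A$ essentially smooth. A
\emph{resolution of $B$ over $A$} is a simplicial $A$-algebra $P_\bullet$ with
a quasi-isomorphism $P_\bullet\to B$, such that each $P_n$ is a polynomial
$A$-algebra on some set of variables. The standard resolution, with $P_0=A[B]$
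and $P_{n+1}=A[P_n]$, is functorial in $A\to B$ and commutes with filtered
colimits in $B$.

\begin{defn}
We put $L_AE(B)=|E(P_\bullet^B)|$ for the standard resolution $P_\bullet$, and
$LE=L_kE$.
\end{defn}

Let $\sP=\sP(A,B)$ be the category of polynomial $A$-algebras with an
$A$-homomorphism to $B$. Here and below, we bound the cardinality of all rings
by a sufficiently large infinite cardinal.

\begin{lem}\label{lem:cofinal}
For every resolution $P_\bullet$ of $B$ over $A$ and every functor $G$ from
$\sP$ to complexes, the map $|G(P_\bullet)|\to\hocolim_{\sP}G$ is a
quasi-isomorphism.
\end{lem}
\begin{proof}
The augmentation $P_\bullet\to B$ is a trivial Kan fibration. For $P\in\sP$,
the simplicial set $\Hom_{\sP}(P,P_\bullet)$ is a product of fibers of this
augmentation, one for each variable of $P$. It is therefore contractible. This
says that $P_\bullet:\Delta^{\rm op}\to\sP$ is homotopy cofinal.
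\end{proof}

So any resolution computes $L_AE(B)$. Moreover, the map induced by a morphism
of pairs $(A,B)\to(A',B')$ can be computed with any compatible map of
resolutions, since it comes from the functor $P\mapsto P\otimes_AA'$.

\begin{lem}\label{lem:invariance}
Let $A\to A'\to B$ be homomorphisms, where $A'$ is a localization of
$A[x_1,\dots,x_r]$. Then $L_AE(B)\to L_{A'}E(B)$ is a quasi-isomorphism. If $B$
itself is such a localization, then $L_AE(B)\to E(B)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
If $A'=A[x_1,\dots,x_r]$, a resolution over $A'$ is also a resolution over $A$.
If $A'$ is a localization of $A$ and $P_\bullet$ is a resolution over $A$, then
$P_\bullet\otimes_AA'$ is a resolution over $A'$, and
$(P_n\otimes_AA')^B=P_n^B$. These two cases give the first assertion. For the
second, take $A'=B$ and use the constant resolution.
\end{proof}

\subsection{Homotopies depending on a cycle}
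The homotopies in Section~\ref{section:ML} are defined for one cycle at a time.
The next lemma allows us to use them. For $P\in\sP$, we regard $P[t]$ as an
object of $\sP$ by sending $t$ to $0\in B$. An element $g\in\ker(P\to B)$ gives
a morphism $P[t]\to P$ in $\sP$ with $t\mapsto g$. We denote its effect on a
functor by $w\mapsto w(g)$.

\begin{lem}\label{lem:homotopy}
Let $G$ be a functor from $\sP$ to abelian groups and let $P_\bullet$ be a
resolution. Suppose that all faces of $w\in G(P_n[t])$ vanish in
$G(P_{n-1}[t])$. Then for every $g\in\ker(P_n\to B)$, the elements $w(g)$ and
$w(0)$ are homologous cycles of $|G(P_\bullet)|$.
\end{lem}
\begin{proof}
We have $d_i(w(g))=(d_iw)(d_ig)=0$, so both elements are cycles.

Let $J$ be the poset of non-empty subsets of $[n]$, ordered by reverse
inclusion. The face maps give a functor $J\to\sP$, $\sigma\mapsto P_\sigma$.
Let $\Z_!$ be the functor on $J$ with value $\Z$ at $[n]$ and $0$ elsewhere.
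Its homotopy colimit is the chain complex of the barycentric subdivision of the
$n$-simplex modulo its boundary. An element $z\in G(P_n)$ with vanishing faces
is the same as a natural transformation $\Z_!\to G(P_\sigma)$. The induced map
to $|G(P_\bullet)|$ takes the suitably oriented fundamental class to the class
of $z$.

In the same way, $w$ and the functor $\sigma\mapsto P_\sigma[t]$ define a class
$[w]$ in the homology of $\hocolim_{\sP}G$. Sending $t$ to the image of $g$ in
$P_\sigma$ is a natural transformation $P_\sigma[t]\to P_\sigma$ of functors
$J\to\sP$. Hence $[w(g)]=[w]$ in the homology of $\hocolim_{\sP}G$. This class
does not depend on $g$, and we conclude by Lemma~\ref{lem:cofinal}.
\end{proof}

\section{Motivic complexes and some properties}\label{section:MC}
In this section, we recall the facts that we use from \cite{V1} and \cite{MVW}.
For the unbounded category, see \cite{KS}.

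We represent an object of $\DM$ by a complex $E$ of presheaves with transfers
which satisfies Nisnevich descent and has homotopy invariant cohomology. Then
$H^iE(Y)=\Hom(M(Y),E[i])$ for smooth $Y$. The motives $M(Y)$ are compact
generators. In particular, the functors $E\mapsto E(R)$ and $E\mapsto L_AE(B)$
preserve distinguished triangles and direct sums.

\subsection{Semi-local rings}
For a presheaf with transfers $F$, let $C_*F$ be its Suslin complex, with
$C_mF(Y)=F(Y\times\Delta^m)$. Let $M(F)\in\DM$ be the associated motive. Since
$k$ is perfect, $C_*F\to M(F)$ is a quasi-isomorphism on Nisnevich stalks.

\begin{lem}\label{lem:semilocal}
If $R$ is ind-smooth and semi-local, then $C_*F(R)\to M(F)(R)$ is a
quasi-isomorphism.
\end{lem}
\begin{proof}
The ring $R$ is a filtered colimit of rings $S^R$ with $S$ smooth, so we may
assume that it is essentially smooth. The cohomology presheaves of the cone of
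$C_*F\to M(F)$ have transfers, are homotopy invariant, and vanish on function
fields. By Voevodsky's injectivity theorem \cite[Theorem~11.3]{MVW}, the value
of a homotopy invariant presheaf with transfers on $R$ injects into its value
on the total ring of fractions of $R$.
\end{proof}

\subsection{The birational part of a motive}
We say that $E\in\DM$ is \emph{$1$-effective} if it lies in the localizing
subcategory generated by the motives $M(T)\otimes\G_m$, with $T$ smooth. Every
motive $E'\otimes\G_m$ is $1$-effective. For any $E$, the evaluation map fits
into a distinguished triangle
\begin{equation}\label{eqn:slice}
E_{-1}\otimes\G_m\to E\to E^{\bir}\xrightarrow{+1}.
\end{equation}
We use the following results of \cite{HK} and \cite{KS}, which rest on the
cancellation theorem \cite{V2}.

\noindent $({\rm B}1)$ If $U$ is a dense open subset of a smooth scheme $Y$,
then $E^{\bir}(Y)\to E^{\bir}(U)$ is a quasi-isomorphism, and
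$M(U)^{\bir}\to M(Y)^{\bir}$ is an isomorphism.

\noindent $({\rm B}2)$ If $X$ is smooth and projective and $K/k$ is a finitely
generated field, then the map
$\CH_0(X_K)=H^0M(X)(K)\to H^0M(X)^{\bir}(K)$ is an isomorphism.

\subsection{Transfers}
If $R\to R'$ is a finite \'etale homomorphism of ind-smooth rings, the
transpose of its graph gives, after descent to a smooth algebra, a map of
complexes $\tr:E(R')\to E(R)$. It commutes with base change in $R$, it is
additive with respect to product decompositions of $R'$, and it is the identity
if $R'=R$. If $R'$ has constant degree $d$, the composite
$E(R)\to E(R')\to E(R)$ is multiplication by $d$.

\section{A moving lemma and the product formula}\label{section:ML}
This section contains the main step. Let $B=B_1\times B_2$ be a product of two
semi-local $A$-algebras. The spectra of the rings $P_n^B$ are connected if $A$
is a domain, so there is no formal reason for $L_AE$ to respect this product.
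It fails to do so for $E=\Z$.

\subsection{The moving lemma}
Assume that there is an element $e\in A$ with image $(1,0)\in B$. For
$P\in\sP(A,B)$, put
\[
P^{12}=P^{B_1}\otimes_PP^{B_2}.
\]
The element $g=e(1-e)$ maps to zero in $B$ and is a unit in $P^{12}$. Fix a
smooth $k$-scheme $T$, and let
\[
F=\ker\left(\Z_{\tr}(T\times\G_m)\to\Z_{\tr}(T)\right),
\]
so that $M(F)=M(T)\otimes\G_m$.

\begin{prop}\label{prop:moving}
For every resolution $P_\bullet$ of $B$ over $A$ and every $m\ge0$, the complex
$|F(P_\bullet^{12}[y_1,\dots,y_m])|$ is acyclic.
\end{prop}
\begin{proof}
Every homology class is represented by an element
$z\in F(P_n^{12}[y_1,\dots,y_m])$ all of whose faces vanish.

\emph{Step 1: reduction to $m=0$.} Let $w$ be the image of $z$ under the
homomorphism
\[
P_n^{12}[y_1,\dots,y_m]\to(P_n[t])^{12}[y_1,\dots,y_m],\qquad
y_j\mapsto ty_j/g.
\]
Since $g\in A$, these homomorphisms commute with the face maps, so the faces of
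$w$ vanish. We have $w(g)=z$, while $w(0)$ comes from the restriction of $z$ to
$y_1=\dots=y_m=0$. By Lemma~\ref{lem:homotopy}, we may assume that $m=0$. Put
$R=P_n^{12}$, so that $z\in F(R)$.

\emph{Step 2: a partially defined contraction.} Let $u$ and $\lambda$ be the
coordinates on $\G_m$ and $\A^1$. Let $W\subset T\times\G_m\times\A^1$ be the
open subset where $1+\lambda(u-1)\ne0$, and consider the morphism
\[
h:W\to T\times\G_m,\qquad h(x,u,\lambda)=(x,1+\lambda(u-1)).
\]
The element $z$ comes from some $z_0\in F(R_0)$, with $R_0$ smooth. The support
$Z$ of $z_0$ is finite over $R_0$, so the functions $u$ and $u^{-1}$ on $Z$ are
roots of monic polynomials $p_1,p_2\in R_0[X]$. If $s=\deg p_2$, then
\[
\chi(X)=X^{s+1}p_1(X)+X^sp_2(1/X)
\]
is monic, has constant term $1$, and satisfies $\chi(u)=0$ on $Z$. Let
$d=\deg\chi$ and put
\[
\Phi(\lambda)=(-\lambda)^d\,\chi(1-1/\lambda)\in R_0[\lambda].
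\]
Then $\Phi(0)=1$ and $\Phi(1)=(-1)^d$. At a point of $Z\times\A^1$ where
$1+\lambda(u-1)=0$, we have $\lambda\neq0$ and $u=1-1/\lambda$, so $\Phi$
vanishes. Hence $z_0\times{\rm id}_{\A^1}$ restricts to a finite correspondence
from $\Spec R_0[\lambda,1/\Phi]$ to $W$. Its composite with $h$ is an element
$H\in F(R_0[\lambda,1/\Phi])$, because $h$ commutes with the projections to
$T$.

For an ind-smooth $R$-algebra $R'$ and an element $\mu\in R'$ such that
$\Phi(\mu)$ is a unit, we obtain $H(\mu)\in F(R')$, naturally in $(R',\mu)$. We
have $H(1)=z$. We have $H(0)=0$, since $h(x,u,0)=(x,1)$ factors through $T$.
Finally, $\Z_{\tr}(W)$ is a subpresheaf of $\Z_{\tr}(T\times\G_m\times\A^1)$,
and therefore
\begin{equation}\label{eqn:vanish}
H(\mu)=0\quad\text{whenever $z$ maps to zero in $F(R')$.}
\end{equation}

\emph{Step 3: two paths along which the contraction is defined.} The ring $R$
is obtained from $P_n^{B_2}$ by inverting the elements of $P_n$ which become
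units in $B_1$. Choose such an element $a$ so that all coefficients of
$a\Phi(\lambda)\in R[\lambda]$ come from $P_n^{B_2}$. Symmetrically, choose
$b\in P_n$ which becomes a unit in $B_2$, so that all coefficients of
$b\Phi(1-\lambda)$ come from $P_n^{B_1}$. The element $c=ea+(1-e)b$ becomes a
unit in $B$. In $(P_n[t])^{12}$, put
\[
\mu_1=\frac{a\,t}{(1-e)c},\qquad \mu_2=1-\frac{b\,t}{ec}.
\]
As $(1-e)c$ is a unit of $P_n^{B_2}$, the choice of $a$ shows that
$\Phi(\mu_1)$ comes from an element of $1+tP_n^{B_2}[t]$. Such an element maps
to $1$ in $B_2$, so it is a unit of $(P_n[t])^{B_2}$. Likewise, $\Phi(\mu_2)$
comes from an element of $(-1)^d+tP_n^{B_1}[t]$, which is a unit of
$(P_n[t])^{B_1}$. Hence the elements
\[
w_i=H(\mu_i)\in F\left((P_n[t])^{12}\right),\qquad i=1,2,
\]
are defined. Their faces vanish by \eqref{eqn:vanish}, since those of $z$ do.

At $t=0$, we have $\mu_1=0$ and $\mu_2=1$. At $t=g$, we have
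\[
\mu_1=\frac{ea}{c}=1-\frac{(1-e)b}{c}=\mu_2.
\]
Writing $\sim$ for homology, Lemma~\ref{lem:homotopy} now gives
\[
z=w_2(0)\sim w_2(g)=w_1(g)\sim w_1(0)=0. \qedhere
\]
\end{proof}

\subsection{The product formula}
We no longer assume that $e$ is given.

\begin{thm}\label{thm:product}
Let $E$ be $1$-effective, let $A$ be essentially smooth, and let $B_1,B_2$ be
semi-local $A$-algebras. Then
\[
L_AE(B_1\times B_2)\to L_AE(B_1)\oplus L_AE(B_2)
\]
is a quasi-isomorphism.
\end{thm}
\begin{proof}
Both sides preserve triangles and direct sums, so we may assume that $E=M(F)$
with $F$ as above. Put $B=B_1\times B_2$. By Lemma~\ref{lem:invariance}, we may
adjoin a variable to $A$ and assume that $e\in A$ maps to $(1,0)$.

Let $P_\bullet$ be a resolution of $B$ over $A$. Then $P_\bullet[1/e]$ is a
resolution of $B_1$ over $A[1/e]$. By Lemma~\ref{lem:invariance}, the complex
$|E(P_\bullet^{B_1})|$ computes $L_AE(B_1)$, and similarly for $B_2$. Put
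\[
N(P)=\Cone\left(C_*F(P^B)\to C_*F(P^{B_1})\oplus C_*F(P^{B_2})\right).
\]
The three rings here are semi-local. By Lemma~\ref{lem:semilocal}, it suffices
to prove that $|N(P_\bullet)|$ is acyclic.

If $s_i\in P$ becomes a unit in $B_i$ for $i=1,2$, then no maximal ideal of
$P^B$ contains both $s_1$ and $s_2$. Applying Zariski descent to the resulting
covers of $\Spec P^B$ and passing to the colimit, we get a distinguished
triangle
\[
E(P^B)\to E(P^{B_1})\oplus E(P^{B_2})\to E(P^{12})\xrightarrow{+1}.
\]
Together with Lemma~\ref{lem:semilocal}, it shows that the composite of the
natural maps
\[
N(P)\to C_*F(P^{12})\to E(P^{12})
\]
is a quasi-isomorphism. So the homology of $|N(P_\bullet)|$ injects into that
of $|C_*F(P_\bullet^{12})|$. The latter is the total complex of a first
quadrant double complex whose rows are acyclic by
Proposition~\ref{prop:moving}.
\end{proof}

\section{Transfers and \'etale invariance}\label{section:Tr}
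Throughout this section, $E$ is $1$-effective. We show that $L_AE(B)$ does not
change under certain \'etale extensions of $A$, and then pass from an affine
space to an arbitrary smooth variety.

\subsection{Transfer along one sheet}
Let $A$ be essentially smooth, let $C$ be a finite free \'etale $A$-algebra,
and let $C\to B$ be a homomorphism to a semi-local ring. If $P_\bullet$ is a
resolution of $B$ over $A$, then $P_\bullet\otimes_AC$ is a resolution of
$B\otimes_AC$ over $C$. An element of a finite free algebra is a unit exactly
when its norm is, so
\begin{equation}\label{eqn:norm}
(P_n\otimes_AC)^{B\otimes_AC}=P_n^B\otimes_AC.
\end{equation}
The transfers for $P_n^B\to P_n^B\otimes_AC$ therefore give a map
\[
\tr:L_CE(B\otimes_AC)\to L_AE(B).
\]
Since $C$ is \'etale, the homomorphism $C\to B$ determines a decomposition
$B\otimes_AC=B\times B'$, where $B'$ is semi-local or zero. By
Theorem~\ref{thm:product},
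\[
H^*L_CE(B\otimes_AC)=H^*L_CE(B)\oplus H^*L_CE(B').
\]
Restricting $\tr$ to the first summand, we obtain
\[
\tau_{C/A}:H^*L_CE(B)\to H^*L_AE(B).
\]
It has the following two properties.

\noindent $({\rm T}1)$ Let $A\to A'\to B$ be a factorization with $A'$
essentially smooth, and put $C'=A'\otimes_AC$. Then the square
\[
\begin{CD}
H^*L_CE(B) @>{\tau_{C/A}}>> H^*L_AE(B)\\
@VVV @VVV\\
H^*L_{C'}E(B) @>{\tau_{C'/A'}}>> H^*L_{A'}E(B)
\end{CD}
\]
commutes. Indeed, the transfers commute with base change, and the ring
$B\otimes_{A'}C'=B\otimes_AC$ has the same decomposition in both rows.

\noindent $({\rm T}2)$ If $C\to B$ factors through an $A$-homomorphism
$C\to A$, then $\tau_{C/A}$ is an isomorphism. Indeed, $C=A\times C''$ in this
case. The decomposition above is induced by
$E(P_n^B\otimes_AC)=E(P_n^B)\oplus E(P_n^B\otimes_AC'')$, and the transfer is
the identity on the first summand.

\begin{prop}\label{prop:etale}
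Let $C=A[x]/(f)$, where $f$ is monic with invertible discriminant, and let
$C\to B$ be a homomorphism to a semi-local ring. Then the natural map
$\iota_{C/A}:H^*L_AE(B)\to H^*L_CE(B)$ is an isomorphism.
\end{prop}
\begin{proof}
We first show that $\iota_{C/A}\circ\tau_{C/A}$ is an isomorphism. Apply
$({\rm T}1)$ with $A'=C$ and $C'=C\otimes_AC$. The right vertical arrow is
$\iota_{C/A}$. The homomorphism $C'\to B$ factors through the multiplication
$C'\to C$, so the bottom arrow is an isomorphism by $({\rm T}2)$. The
multiplication is a localization at an idempotent, so it induces an isomorphism
$H^*L_{C'}E(B)\to H^*L_CE(B)$ by Lemma~\ref{lem:invariance}. The left vertical
arrow is a right inverse of this isomorphism. This proves the claim.

It remains to show that $\tau_{C/A}$ is surjective. Let $d=\deg f$, let
$\tilde f=x^d+a_{d-1}x^{d-1}+\dots+a_0$ be the universal monic polynomial, and
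let $\delta$ be its discriminant. Put
\[
\tilde A=A[a_0,\dots,a_{d-1},1/\delta],\qquad
\tilde C=\tilde A[x]/(\tilde f).
\]
Specializing $\tilde f$ to $f$ gives a retraction $\tilde A\to A$ with
$A\otimes_{\tilde A}\tilde C=C$. We use it to map $\tilde A$ and $\tilde C$ to
$B$. Eliminating $a_0$, we see that $\tilde C$ is a localization of
$A[x,a_1,\dots,a_{d-1}]$. By Lemma~\ref{lem:invariance}, the maps from
$L_AE(B)$ to $L_{\tilde A}E(B)$ and to $L_{\tilde C}E(B)$ are both
quasi-isomorphisms. So $\iota_{\tilde C/\tilde A}$ is an isomorphism. By the
first paragraph, so is $\tau_{\tilde C/\tilde A}$.

Now apply $({\rm T}1)$ to $\tilde A\to A\to B$. The top arrow is
$\tau_{\tilde C/\tilde A}$. The right vertical arrow is an isomorphism, being a
left inverse of the isomorphism induced by $A\to\tilde A$. Hence the bottom
arrow $\tau_{C/A}$ is surjective.
\end{proof}

\subsection{Smooth semi-local rings}
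The following form of Noether normalization is standard. We include a proof
because we need the whole fiber to be \'etale.

\begin{lem}\label{lem:Noether}
Let $Y$ be a smooth affine scheme of pure dimension $d$ over an infinite field
$k'$, and let $\Sigma\subset Y$ be a finite set. Then $\Sigma$ has an open
neighborhood isomorphic to $\Spec A[x]/(f)$, where $A=k'[x_1,\dots,x_d,1/s]$
for some polynomial $s$, and $f$ is monic with invertible discriminant.
\end{lem}
\begin{proof}
We may replace the points of $\Sigma$ by closed specializations. Embed $Y$ as a
closed subscheme of $\A^N$, and let $V$ be the space of polynomials of degree
$\le2$ on $\A^N$. A general element of $V^d$ defines a finite map
$\pi:Y\to\A^d$, because the leading forms have no common zero on the part at
infinity of $Y$, which has dimension $<d$.

Let $y$ be one of the finitely many geometric points over $\Sigma$. A general
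$\pi$ is \'etale at $y$. For a geometric point $y'\ne y$, the elements of $V$
take arbitrary values at $y$ and, independently, arbitrary $1$-jets at $y'$.
Hence the condition that $\pi(y')=\pi(y)$ and $\pi$ is not \'etale at $y'$ has
codimension at least $d+1$ in $V^d$. As $y'$ varies in dimension $d$, a general
$\pi$ is \'etale at all points of $\pi^{-1}\pi(\Sigma)$. Since $k'$ is infinite,
we can take such a $\pi$ defined over $k'$. It is finite \'etale over a
neighborhood of $\pi(\Sigma)$.

A general linear form $x$ on $\A^N$ separates the geometric points of
$\pi^{-1}\pi(\Sigma)$. By Nakayama's lemma, it generates the algebra
$\pi_*\mathcal O_Y$ near $\pi(\Sigma)$. We take for $f$ its characteristic
polynomial.
\end{proof}

\begin{thm}\label{thm:smooth}
If $E$ is $1$-effective and $B$ is ind-smooth and semi-local, then
$LE(B)\to E(B)$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Both sides commute with filtered colimits, so we may assume that $B$ is
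essentially smooth. By Theorem~\ref{thm:product}, we may assume that it is a
domain. Then $B$ is the semi-local ring of a connected smooth affine scheme $Y$
at a finite set $\Sigma$.

Suppose that $k$ is infinite, and choose $A$ and $C=A[x]/(f)$ as in
Lemma~\ref{lem:Noether}. Then $B$ is a localization of $C$. In the sequence
\begin{equation}\label{eqn:chain}
L_kE(B)\to L_AE(B)\to L_CE(B)\to E(B),
\end{equation}
the outer maps are quasi-isomorphisms by Lemma~\ref{lem:invariance}, and the
middle one by Proposition~\ref{prop:etale}.

Suppose that $k$ is finite, and let $\ell$ be a prime. Apply
Lemma~\ref{lem:Noether} over the infinite pro-$\ell$ extension of $k$, to the
inverse image of $\Sigma$, which is finite. The resulting presentation is
defined over a finite extension $k'/k$ whose degree is a power of $\ell$. As in
\eqref{eqn:chain}, the map $L_{k'}E(B\otimes k')\to E(B\otimes k')$ is a
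quasi-isomorphism. By \eqref{eqn:norm}, restriction and transfer factor the
multiplication by $[k':k]$ on $\Cone(LE(B)\to E(B))$ through the cone of this
map. So the cohomology of the former cone is killed by a power of $\ell$. Using
two different primes, we see that it vanishes.
\end{proof}

\section{Derived functors of motives}\label{section:DM}
We now remove the smoothness assumption, and prove the results stated in the
introduction. Recall that $E^{\lse}(B)=\hocolim_{S\to B}E(S)$, where $S$ runs
over smooth $k$-algebras. By the transitivity of left Kan extensions, we may
equally let $S$ run over ind-smooth algebras. In particular, there is a natural
map $LE(B)\to E^{\lse}(B)$.

\begin{prop}\label{prop:singular}
If $E$ is $1$-effective and $B$ is semi-local, then $LE(B)\to E^{\lse}(B)$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
Let $\sS$ be the category of ind-smooth algebras $S$ over $B$ with $S=S^B$. Its
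inclusion in the category of all ind-smooth algebras over $B$ has the left
adjoint $S\mapsto S^B$, and so it is homotopy cofinal. Every $S\in\sS$ is
semi-local. By Theorem~\ref{thm:smooth},
\[
E^{\lse}(B)\simeq\hocolim_{S\in\sS}E(S)\simeq\hocolim_{S\in\sS}LE(S).
\]
Let $\sT$ be the category of homomorphisms $P\to S$ over $B$, with
$P\in\sP(k,B)$ and $S\in\sS$. For such a homomorphism, $P^S=P^B$. By
Lemma~\ref{lem:cofinal}, the last homotopy colimit is therefore
$\hocolim_{\sT}E(P^B)$. The projection $\sT\to\sP(k,B)$ has the left adjoint
$P\mapsto(P\to P^B)$, so it is homotopy cofinal. Hence this homotopy colimit is
$LE(B)$, and the identifications are compatible with the maps to
$E^{\lse}(B)$.
\end{proof}

\begin{lem}\label{lem:bir}
For every $E\in\DM$ and every semi-local $B$, the map
$E^{\bir}(k)\to LE^{\bir}(B)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Each $P_n^B$ is a filtered colimit of coordinate rings of dense open subsets of
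affine spaces. By homotopy invariance and $({\rm B}1)$, the map
$E^{\bir}(k)\to E^{\bir}(P_n^B)$ is a quasi-isomorphism for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (1) is Proposition~\ref{prop:singular}, since $\Z(q)$ is $1$-effective for
$q\ge1$.

For (2), apply $L$ to the triangle \eqref{eqn:slice}, at $k$ and at $B$. The map
between the third terms is a quasi-isomorphism by Lemma~\ref{lem:bir}. So the
square formed by the first two terms is homotopy cocartesian.
Proposition~\ref{prop:singular} identifies its lower left corner with
$(E_{-1}\otimes\G_m)^{\lse}(B)$.

For (3), recall that if $R$ is local and essentially smooth, then
$H^i(R,\Z(2))=0$ for $i>2$, and $H^2(R,\Z(2))$ is naturally isomorphic to
$K_2(R)$ by the motivic spectral sequence \cite{FS}. The motivic cohomology of
a field is concentrated in degree $1$ in weight one, and in degree $0$ in
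weight zero. By purity and localization, it follows that
$H^i_Z(\A^r,\Z(2))=0$ for $i\le2$ and every proper closed subset
$Z\subset\A^r$. Hence $H^i(k,\Z(2))\to H^i(U,\Z(2))$ is an isomorphism for
$i\le1$ and every dense open $U\subset\A^r$. Passing to the colimit, we obtain
homotopy fiber sequences
\[
\left(\tau^{\le1}\Z(2)(k)\right)[2]\to\Z(2)(P_n^B)[2]\to K_2(P_n^B),
\]
which are natural in $[n]$. We take total complexes and apply (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K2}]
We use three known facts, for which see \cite{Le1}, \cite{MS} and
\cite[Chapter~VI]{W}. For every field $F$, one has
$H^1(F,\Z(2))=K_3^{\ind}(F)$. Extensions of fields induce injections on
$K_3^{\ind}$. For a prime field $k$, one has $H^i(k,\Z(2))=0$ for $i\le0$.
Since $F$ is ind-smooth over $k$, Theorem~\ref{thm:Main}(3) gives the asserted
isomorphisms for $i=0$ and $i\ge3$, and an exact sequence
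\[
0\to H^0(F,\Z(2))\to L_2K_2(F)\to K_3^{\ind}(k)\to K_3^{\ind}(F)
\to L_1K_2(F)\to0.
\]
The injectivity of $K_3^{\ind}(k)\to K_3^{\ind}(F)$ gives the other two cases.
\end{proof}

\begin{remk}\label{remk:higher}
The analogue of Theorem~\ref{thm:Main}(3) for Milnor $K$-theory is false in
every weight $q\ge3$. Let $k$ be a prime field and $B=k(t_1,\dots,t_{q-2})$. By
Lemma~\ref{lem:invariance}, $LK_q^M(B)=K_q^M(B)$. The analogue would therefore
imply that $H^{q-1}(k,\Z(q))\to H^{q-1}(B,\Z(q))$ is surjective. But
$H^1(k,\Z(2))$ contains an element $\beta\neq0$, as it is cyclic of order $24$
for $k=\Q$ and of order $p^2-1$ for $k=\F_p$. The class
$\beta\cdot\{t_1,\dots,t_{q-2}\}$ has iterated residue $\pm\beta$, so it does
not come from $k$.
\end{remk}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
Let $E=M(U)$, so that $H^0E(K)=H_0^S(U_K)$. By Lemma~\ref{lem:semilocal}, the
value of $E$ on an ind-smooth local ring has no cohomology in positive degrees,
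and $H^0E(R)$ is a quotient of the group of finite correspondences from
$\Spec R$ to $U$.

We claim that $H^0E(R)$ and $H^0LE(K)$ have the same image in $H^0E(K)$. The
ring $R$ is of the form $P^K$, so $E(R)\to E(K)$ factors through $LE(K)$ by
Lemma~\ref{lem:cofinal}. Conversely, $H^0E(P_0^K)\to H^0LE(K)$ is surjective by
the vanishing in positive degrees. The homomorphism $P_0\to K$ lifts to $R$,
and the lift extends to $P_0^K$ because $R$ is local. This proves the claim.

By \eqref{eqn:slice}, Theorem~\ref{thm:smooth} and Lemma~\ref{lem:bir}, there
is a distinguished triangle
\[
LE(K)\to E(K)\to\Cone\left(E^{\bir}(k)\to E^{\bir}(K)\right)\xrightarrow{+1}.
\]
So a class in $H^0E(K)$ comes from $H^0LE(K)$ exactly when its image in
$H^0E^{\bir}(K)$ comes from $H^0E^{\bir}(k)$. By $({\rm B}1)$ and
$({\rm B}2)$, these two groups are $\CH_0(X_K)$ and $\CH_0(X)$.
\end{proof}

\end{document}
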